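\documentclass[10pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}

\DeclareMathOperator{\Area}{Area}
\DeclareMathOperator{\Cay}{Cay}
\newcommand{\PT}{\mathbf{P}}
\newcommand{\NP}{\mathbf{NP}}
\newcommand{\LogCFL}{\mathbf{LogCFL}}
\newcommand{\SSP}{\mathbf{SSP}}
\newcommand{\KP}{\mathbf{KP}}
\newcommand{\BSMP}{\mathbf{BSMP}}
\newcommand{\AGWP}{\mathbf{AGWP}}
\newcommand{\AGKP}{\mathbf{AGKP}}
\newcommand{\Z}{\mathbb Z}
\newcommand{\N}{\mathbb N}
\newcommand{\A}{\mathcal A}

\title{Knapsack problems in relatively hyperbolic groups and graph groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We show that the subset sum, knapsack or bounded submonoid membership problem in a relatively hyperbolic group is in $\PT$ if and only if the same problem is in $\PT$ for $H*\Z$, for every peripheral subgroup $H$. With virtually abelian peripheral subgroups, in particular in limit groups, all three problems are in $\LogCFL$. We also prove an optimal linear bound on knapsack solutions. Weak relative hyperbolicity is not enough. To show this we classify subset sum in all graph groups: it is in $\LogCFL$, or $\NP$-complete, or, under the Exponential Time Hypothesis, takes time $n^{\Theta(\log n)}$.
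\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

\subsection{Motivation}

Myasnikov, Nikolaev and Ushakov \cite{MNU} carried the subset sum and knapsack problems from the integers to arbitrary groups. Their main theorem is that in a hyperbolic group these two problems, and the bounded submonoid membership problem, can be solved in polynomial time. Lohrey \cite{Loh} later placed knapsack in the class $\LogCFL\subseteq\PT$, and showed that it is complete for this class if the hyperbolic group is non-elementary. So the main thing left to improve is the class of groups.

The natural next class is that of relatively hyperbolic groups. It contains limit groups and groups acting freely on $\Z^n$-trees, for which polynomial time bounded membership is left open in \cite{MNU}. In this paper we determine the complexity of the three problems in every finitely generated relatively hyperbolic group in terms of its peripheral subgroups. We then ask whether the weaker form of relative hyperbolicity would do, and find that it would not.

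\subsection{Stating the problems}\label{se:problems}

Let $G$ be a finitely generated group. Its elements are given as words in the generators, and $\N=\{0,1,2,\ldots\}$.

\medskip\noindent
{\bf The subset sum problem ($\SSP$):} Given $g_1,\ldots,g_k,g\in G$, is $g=g_1^{x_1}\cdots g_k^{x_k}$ solvable with all $x_j\in\{0,1\}$?

\medskip\noindent
{\bf The knapsack problem ($\KP$):} Is the same equation solvable with all $x_j\in\N$?

\medskip\noindent
{\bf The bounded submonoid membership problem ($\BSMP$):} Given also a number $s$ in unary, is $g$ a product of at most $s$ factors from $\{g_1,\ldots,g_k\}$?

\medskip
Two auxiliary problems are needed. A \emph{graph over $G$} is a finite acyclic directed graph with marked vertices $\alpha,\omega$, in which each edge is labeled by a word $u$ (possibly the empty word $\varepsilon$) or by a symbol $u^*$. Edges of the second kind are \emph{power edges}. A \emph{value} of a path is a product of its labels, where each $u^*$ is read as $u^x$ with $x\in\N$ chosen freely. The graph is \emph{positive} if $1$ is a value of some path from $\alpha$ to $\omega$.

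\medskip\noindent
{\bf The acyclic graph knapsack problem ($\AGKP$):} Is a given graph over $G$ positive?

\medskip\noindent
{\bf The acyclic graph word problem ($\AGWP$):} The same question for graphs without power edges.

\medskip
The second problem comes from \cite{FNU}. The first is the membership problem for the acyclic loop automata of \cite{LZ}.

\subsection{What is new?}

Beyond hyperbolic groups, Frenkel, Nikolaev and Ushakov \cite{FNU} showed that polynomial time $\AGWP$ passes to free products and to amalgams over finite subgroups. They also solved $\KP$ in polynomial time in free products of hyperbolic and abelian groups. For general relatively hyperbolic groups, Bier and Bogopolski \cite{BB} reduced a knapsack equation with integer exponents to a finite disjunction of systems over the peripheral subgroups. This addresses decidability but gives no polynomial time bound.

The algorithm of \cite{MNU} rests on the fact, taken from \cite{MU}, that van Kampen diagrams over a hyperbolic group have logarithmic depth. We prove a relative version in which only the cells of the finitely many non-peripheral relators are removed. This turns an instance over $G$ into an instance over a free product, with nothing assumed about the peripheral subgroups. The method of \cite{FNU} then applies.

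For knapsack we shorten a solution by deleting periods from two powers that run side by side, as in \cite{MNU,BB}. We find the two powers by projecting the whole equation onto one of them. This produces two powers running in opposite directions at uniformly bounded distance, and gives the optimal bound.

\subsection{Results}

Let $G$ be finitely generated and hyperbolic relative to proper subgroups $H_1,\ldots,H_m$. Our main result, Theorem~\ref{th:main}, is that $\SSP(G)$ and $\BSMP(G)$ are polynomial time equivalent to $\AGWP$ in the subgroups $H_i$, and that $\KP(G)$ is polynomial time equivalent to $\AGKP$ in these subgroups. Hence for each $\Pi\in\{\SSP,\BSMP,\KP\}$,
\[
\Pi(G)\in\PT\quad\Longleftrightarrow\quad \Pi(H_i*\Z)\in\PT\ \text{ for all } i .
\]
Trivial $H_i$ give the main theorem of \cite{MNU}. If the $H_i$ are virtually abelian, all three problems are in $\LogCFL$ (Theorem~\ref{th:abelian}). This extends Lohrey's theorem and answers the question of \cite{MNU} on limit groups and groups acting freely on $\Z^n$-trees. We do not know whether $H_i*\Z$ can be replaced by $H_i$ above. By our theorem, that is exactly the case of the free product with $\Z$ in the questions Q1 and Q2 of \cite{FNU} and their analogue for $\BSMP$.

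For an equation of size $n$ with $k$ unknowns over a hyperbolic group, \cite{MNU} bounds the exponents by a polynomial in $n$ whose degree depends on the group. Bier and Bogopolski obtained $O(k^2+n)$ for the loxodromic exponents of integer solutions in acylindrically hyperbolic groups. Theorem~\ref{th:linear} gives the optimal bound $O(n)$ in the same generality, also for non-negative solutions.

Section~\ref{se:raag} concerns graph groups (right-angled Artin groups). Lohrey and Zetzsche \cite{LZ} classified $\KP$ in these groups, but left $\SSP$ open when the defining graph has an induced path on four vertices and no induced square. Theorem~\ref{th:raag} settles all cases. The problem is in $\LogCFL$ for chordal graphs, and it was known to be $\NP$-complete if there is an induced square. In the remaining case it is solvable in time $n^{O(\log n)}$, and not in time $n^{o(\log n)}$ unless the Exponential Time Hypothesis (ETH) fails. These remaining groups are weakly hyperbolic relative to undistorted cyclic subgroups, so under ETH the main theorem is false for weak relative hyperbolicity. Kazachkov \cite{Kaz} recently showed that chordality is also the boundary for decidability of subgroup membership. Finally, under ETH the degree of the running time in the theorem of \cite{MNU} has to depend on the hyperbolic group (Corollary~\ref{co:degree}).

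\section{General properties}

\subsection{Problems set-up}

``Reduces'' and ``equivalent'' refer to polynomial time Turing reductions unless stated otherwise. We write $\Pi(H_\bullet)$ for the disjoint union of the problems $\Pi(H_1),\ldots,\Pi(H_m)$. Each of our problems for a finitely generated subgroup reduces to the same problem for the group. There are evident logspace many-one reductions of $\SSP$ and $\BSMP$ to $\AGWP$, and of $\KP$ to $\AGKP$. With an oracle for $\AGWP$ one can also find a path of value $1$, by deleting edges as long as the graph stays positive.

We use two descriptions of $\LogCFL$, both recalled in \cite{LZ}. It is the class accepted by nondeterministic polynomial time machines with a logarithmic work tape and a pushdown store. It is also the class accepted by alternating logspace machines with proof trees of polynomial size. Of ETH we use only this consequence \cite{IPZ}: for some $\eta>0$, $3$-colorability of graphs with $\nu$ vertices cannot be decided in time $O(2^{\eta\nu})$.

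\subsection{Relatively hyperbolic groups}

Let $X$ be a finite generating set of $G$, and put
\[
\Phi=F(X)*H_1*\cdots*H_m,\qquad \A=X^{\pm1}\sqcup(H_1\setminus\{1\})\sqcup\cdots\sqcup(H_m\setminus\{1\}).
\]
The group $G$ is \emph{hyperbolic relative to} $H_1,\ldots,H_m$ \cite{O1} if there are a finite set $R$ of words over $\A$, trivial in $G$, and a constant $L\ge1$ with the following property. Every word $w$ over $\A$ that is trivial in $G$ equals in $\Phi$ a product of at most $L|w|$ conjugates of words from $R^{\pm1}$. The least number of factors is $\Area(w)$. We take $R$ closed under inversion and cyclic permutation, with words of length at most $M$, where $M\ge1$.

An action on a metric space is \emph{acylindrical} if for every $\epsilon$ there are $R_0,N_0$ such that, for any two points at distance at least $R_0$, at most $N_0$ elements move both by at most $\epsilon$. An element is \emph{loxodromic} if its orbits are quasi-isometric embeddings of $\Z$. We use the following results of Osin.

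\begin{itemize}
\item[(R1)] Each $H_i$ has a finite generating set $Y_i$ and is undistorted in $G$. Moreover $H_i\cap gH_ig^{-1}$ is finite for $g\notin H_i$ \cite{O1}.
\item[(R2)] The graph $\Cay(G,\A)$ is hyperbolic \cite{O1}, and $G$ acts on it acylindrically \cite[Proposition 5.2]{O3}.
\item[(R3)] The elements that are neither loxodromic nor conjugate into some $H_i$ have bounded finite order \cite[Chapter 4]{O1}.
\item[(R4)] There is a constant $D$ with the following property \cite[Proposition 3.2]{O2}. Suppose that one side of a geodesic $s$-gon in $\Cay(G,\A)$ is a single edge labeled by $h\in H_i$, and that no other $H_i$-edge of the polygon lies in the same coset of $H_i$. Then $|h|_X\le Ds$.
\end{itemize}

\section{$\SSP$ in relatively hyperbolic groups}

Throughout Sections 3--5, $G$ is finitely generated and hyperbolic relative to $H_1,\ldots,H_m$.

\subsection{Depth of relative diagrams}

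A \emph{round} changes a word $w_0w_1\cdots w_t$ over $\A$ into $w_0r_1w_1\cdots r_tw_t$, where $r_j\in R$ and the $w_j$ may be empty.

\begin{lemma}\label{le:round}
If $w=_G1$ and $\Area(w)=A>0$, then some round with $t\ge A/(LM)$ relators changes $w$ into a word of area at most $A-t$.
\end{lemma}

\begin{proof}
Let $S_i$ be the set of words in the letters of $H_i$ that are trivial in $H_i$. Take a van Kampen diagram $\Delta$ for $w$ over $\langle\A\mid R\cup S_1\cup\cdots\cup S_m\rangle$ with exactly $A$ cells labeled by words of $R$; call them $R$-cells. Let $t$ be the number of $R$-cells with a vertex on $\partial\Delta$.

The diagram is a tree-like union of arcs and discs. Let $\Delta'$ be one of the discs, and let $t'$ be the number of its $R$-cells with a vertex on $\partial\Delta'$. Mark the vertices of $\partial\Delta'$ that lie on these cells. There are at most $Mt'$ of them. At an unmarked vertex of $\partial\Delta'$, the cells of $\Delta'$ form a fan without $R$-cells. Consecutive cells of the fan share an edge, so all of them come from the same $S_i$. Thus both edges of $\partial\Delta'$ at this vertex are labeled by letters of $H_i$.

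If no vertex is marked, the label of $\partial\Delta'$ is a word in one $H_i$ that is trivial in $G$, and it has area $0$. Otherwise, multiplying the letters between consecutive marked vertices gives a word of length at most $Mt'$. In both cases the label has area at most $LMt'$. Since $w$ is a product of conjugates of the labels of the discs, summing gives $A\le LMt$.

For each of the $t$ cells choose a corner at a vertex of $\partial\Delta$. Treat these corners in turn. Split the vertex in two along a short arc that passes through it from the outer region into the chosen corner. The cell merges with the outer region. We get a diagram whose boundary label has one more word of $R$ inserted, at the place where the arc came in.

Both new vertices lie on the boundary, one just before and one just after the inserted word. So every later arc can also be drawn from a place that is not inside an inserted word. The $t$ insertions therefore form one round, and the final diagram has $A-t$ $R$-cells.
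\end{proof}

\begin{corollary}\label{co:depth}
A word of length at most $\ell$ over $\A$ is trivial in $G$ if and only if it can be made trivial in $\Phi$ by at most $d=\lceil LM\ln(L\ell+1)\rceil$ rounds with at most $L\ell$ relators in total.
\end{corollary}

\begin{proof}
Rounds preserve the value in $G$. Conversely, iterate Lemma~\ref{le:round}, and note that $L\ell\,(1-1/(LM))^d<1$.
\end{proof}

\subsection{Completion and folding}

Call a graph \emph{relative} if each label is $\varepsilon$, a letter of $X^{\pm1}$, a word $h$ over some $Y_i$, or $h^*$ for such a word. It is a graph over $G$ and over $\Phi$ at once. After the exponents are chosen, each edge contributes at most one letter of $\A$.

\begin{proposition}\label{pr:completion}
From a relative graph $\Gamma$ one can construct in logspace a relative graph $\widehat\Gamma$ that is positive over $\Phi$ if and only if $\Gamma$ is positive over $G$. If $\Gamma$ has no power edges, neither does $\widehat\Gamma$.
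\end{proposition}

\begin{proof}
Let $\ell$ be the number of edges of $\Gamma$, and take $d$ from Corollary~\ref{co:depth}. Apply $d$ times the completion of \cite{MNU}: attach at each vertex, for each $r\in R$, a cycle that spells $r$ with one edge per letter. Each application multiplies the number of vertices by at most a constant, so the result $\Gamma_d$ has polynomial size. Any word obtained by $d$ rounds from a word read in $\Gamma$ can be read in $\Gamma_d$. The values in $G$ of paths from $\alpha$ to $\omega$ have not changed.

To remove the cycles, give $\widehat\Gamma$ the vertices $(v,j)$ with $v\in\Gamma_d$ and $0\le j\le ML\ell$. Edges of $\Gamma$ preserve $j$, and the added edges increase it by one. Start at $(\alpha,0)$, and join all $(\omega,j)$ to a new final vertex by $\varepsilon$-edges. Corollary~\ref{co:depth} gives the equivalence.

A vertex of $\Gamma_d$ is named by a vertex of $\Gamma$ and a string of length $d=O(\log\ell)$ over a fixed alphabet. So the construction needs only logarithmic space.
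\end{proof}

The next step is the saturation argument of \cite{FNU}, with power edges allowed.

\begin{proposition}\label{pr:folding}
Positivity of relative graphs over $\Phi$ reduces to $\AGKP(H_\bullet)$. For graphs without power edges it reduces to $\AGWP(H_\bullet)$.
\end{proposition}

\begin{proof}
The free factors of $\Phi$ are the $H_i$ and the groups $\langle x\rangle\cong\Z$ with $x\in X$, and $\AGWP(\Z)\in\PT$. For vertices $p\ne q$ and a factor $P$, ask whether the $\varepsilon$-edges and $P$-edges contain a path from $p$ to $q$ with value $1$ in $P$. If so, add an $\varepsilon$-edge from $p$ to $q$. Repeat until nothing changes. This takes polynomially many queries, keeps the graph acyclic, and does not affect positivity.

Suppose that the final graph is positive. Take a path of value $1$ from $\alpha$ to $\omega$ with as few edges as possible not labeled by $\varepsilon$. If it has such edges, group them into maximal runs from one factor. By the normal form theorem for free products some run has value $1$. It can then be replaced by an $\varepsilon$-edge, a contradiction. So it remains to look for a path of $\varepsilon$-edges from $\alpha$ to $\omega$.
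\end{proof}

\subsection{The algorithm}

\begin{theorem}\label{th:agwp}
$\AGWP(G)$ reduces to $\AGWP(H_\bullet)$. If all $H_i$ are virtually nilpotent, then $\AGWP(G)$, $\SSP(G)$ and $\BSMP(G)$ are in $\LogCFL$.
\end{theorem}

\begin{proof}
Subdivide the edges so that each carries at most one letter, and apply Propositions~\ref{pr:completion} and~\ref{pr:folding}.

For the second claim it suffices, by Proposition~\ref{pr:completion}, to show that $\AGWP(\Phi)\in\LogCFL$. A finitely generated virtually nilpotent group has a faithful integer matrix representation in which an element of length $n$ has entries of $O(\log n)$ bits. To get one, induce from a unitriangular representation of a torsion-free nilpotent subgroup of finite index. The machine guesses a path edge by edge and maintains the normal form in $\Phi$ of the part read so far. It keeps the last syllable on the work tape as a matrix, and the earlier ones on the pushdown store. It accepts if the normal form is empty at $\omega$.
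\end{proof}

\section{Knapsack problem in relatively hyperbolic groups}

\subsection{A linear bound on solutions}

The following theorem does not require relative hyperbolicity. A solution in $\N^k$ is \emph{minimal} if no other solution is smaller in the coordinatewise order. Every solvable equation has one.

\begin{theorem}\label{th:linear}
Let a group act acylindrically and non-elementarily on its Cayley graph with respect to a possibly infinite generating set. Suppose this graph is hyperbolic, and write $|\cdot|$ for the word length. There is a constant $C$ such that every minimal solution of an equation
\[
a_0g_1^{x_1}a_1\cdots g_k^{x_k}a_k=1
\]
satisfies $x_j\le Cn$ whenever $g_j$ is loxodromic, where $n=k+\sum|a_i|+\sum|g_i|$.
\end{theorem}

The equation $g^x=g^n$ shows that the order of the bound is optimal. In a hyperbolic group the other $g_j$ have bounded order, so all exponents of a minimal solution are $O(n)$.

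We need one fact from \cite[Corollary 2.12, Lemmas 3.1 and 3.2]{BB}. There is a constant $\kappa$ such that every $g$ can be written as $cuc^{-1}$, with $|c|\le\kappa|g|$, in one of two ways. If $g$ is not loxodromic, then $|u^x|\le\kappa$ for all $x$. If $g$ is loxodromic, then $|u|\le|g|$, and the line obtained by repeating a geodesic word for $u$ is a $(\kappa,\kappa)$-quasigeodesic.

We also need some standard properties of projections. Paths are parametrized by arc length.

\begin{lemma}\label{le:proj}
Let $p\colon[0,\ell]\to Z$ and $q$ be $(\kappa,\kappa)$-quasigeodesic edge paths in a $\delta$-hyperbolic graph $Z$. For a vertex $z$, choose $f(z)$ so that $p(f(z))$ is a vertex of $p$ nearest to $z$. There are positive integers $K,K'$, depending only on $\delta$ and $\kappa$, such that:
\begin{itemize}
\item[(a)] $|f(z)-f(z')|\le K\,d(z,z')$ for all vertices $z,z'$.
\item[(b)] Suppose $q$ goes from $z$ to $z'$. For the integers $t\in[f(z')+K,\,f(z)-K]$ there are integers $\theta(t)$ with $d(p(t),q(\theta(t)))\le K$, such that $\theta(t')<\theta(t)$ whenever $t'\ge t+K$.
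\item[(c)] If the distances from two vertices of $q$ to $q(0)$ differ by at most $4K$, then these vertices are within $K'$ of each other.
\end{itemize}
\end{lemma}

\begin{proof}
Part (a) says that projection to a quasigeodesic is coarsely Lipschitz. For (b), consider the path that goes by a geodesic from $z$ to $p(f(z))$, then along $p$ to $p(f(z'))$, then by a geodesic to $z'$. Once $f(z)-f(z')$ is large, it is a quasigeodesic with uniform constants. By the Morse lemma it stays uniformly close to $q$, and close points occur in the same order up to a bounded error. Part (c) follows by comparing $q$ with a geodesic. See \cite[Chapters 3 and 10]{CDP}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th:linear}]
Fix a minimal solution and a loxodromic $g_j$. Write each $g_i$ as $cuc^{-1}$. Absorb the conjugators and the powers of non-loxodromic elements into the coefficients, and permute cyclically so that the power of $g_j$ comes first. After renumbering we have a minimal solution of
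\[
u_1^{x_1}b_1u_2^{x_2}b_2\cdots u_s^{x_s}b_s=1,\qquad \textstyle\sum|u_i|+\sum|b_i|=O(n),
\]
where all the powers label $(\kappa,\kappa)$-quasigeodesics. We must bound $x_1$.

Draw the corresponding closed path from $1$. Let $p$ be the side labeled $u_1^{x_1}$, of length $\ell=x_1|u_1|$. We may assume that its ends are distinct, since otherwise $\ell$ is bounded. Choose $f$ as in Lemma~\ref{le:proj}, with $f(p(0))=0$ and $f(p(\ell))=\ell$. Along the rest of the closed path, $f$ falls from $\ell$ to $0$. If $\Delta_i$ is its fall along the side labeled $u_i^{x_i}$, then by (a)
\[
x_1|u_1|\le K\sum_i|b_i|+\sum_{i\ge2}\Delta_i .
\]
So it suffices to prove that $\Delta_i=O(|u_1||u_i|)$.

Put $u=u_1$ and $v=u_i$. Let $q$ be the side labeled $v^{x_i}$, going from $z$ to $z'$. Let $R_0,N_0$ be the acylindricity constants for $\epsilon=2K+K'$. Fix an integer $T\ge K$ such that a $(\kappa,\kappa)$-quasigeodesic of length $T$ has its ends at least $R_0$ apart. Let $J$ be the set of multiples $r$ of $K$ with
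\[
f(z')+K\le r|u|\le f(z)-K-T .
\]
Then $\Delta_i\le K|u|(|J|+1)+2K+T$, so it is enough to show that $|J|\le N_0|v|$. For $r\in J$ put $\theta_r=\theta(r|u|)$ and $e_r=u^{-r}q(\theta_r)$. Note that $|e_r|\le K$.

\emph{The pairs $(\theta_r\bmod|v|,\ e_r)$ are distinct.} Suppose $r<r'$ give the same pair. By (b), $\theta_r-\theta_{r'}=t|v|$ with $1\le t\le x_i$. Hence $q(\theta_r)=zv^tz^{-1}q(\theta_{r'})$. Since $e_r=e_{r'}$, this gives $u^{-(r'-r)}zv^{-t}=z$. As $z=u_1^{x_1}b_1\cdots b_{i-1}$, we can lower $x_1$ by $r'-r$ and $x_i$ by $t$ and still have a solution in $\N^s$. This contradicts minimality.

\emph{For each residue $\varphi$ modulo $|v|$, at most $N_0$ elements $e_r$ occur.} Consider only those $r$ with $\theta_r\equiv\varphi$. Let $\sigma$ be the ray from $1$ that reads the periodic word $\cdots vvv\cdots$ backwards from position $\varphi$. Then $q(\theta_r-t)=q(\theta_r)\sigma(t)$. Put $y=p(T)$ and $t_r=\theta_r-\theta(r|u|+T)>0$. Since $p(r|u|+T)=u^ry$, part (b) gives
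\[
d(e_r^{-1}y,\sigma(t_r))\le K .
\]
In particular $|\sigma(t_r)|$ differs from $|y|$ by at most $2K$. By (c) the points $\sigma(t_r)$ are within $K'$ of each other. So the points $e_r^{-1}y$ are within $\epsilon$ of each other, and so are the points $e_r^{-1}$. For fixed $r_0$, all the elements $e_{r_0}e_r^{-1}$ therefore move both $1$ and $y$ by at most $\epsilon$. As $|y|\ge R_0$, there are at most $N_0$ of them.

The two claims give $|J|\le N_0|v|$.
\end{proof}

\subsection{Parabolic elements}

Polynomial time conjugacy algorithms for relatively hyperbolic groups are due to Bumagin \cite{Bum}. The special case we need is short when an oracle for $\AGWP$ is available.

\begin{lemma}\label{le:parabolic}
There are a constant $E$ and a polynomial time algorithm, with an oracle for $\AGWP(G)$, that does the following for a given word $g$. It either finds words $c$ over $X$ and $h$ over some $Y_i$ with $g=chc^{-1}$, or correctly reports that $g$ is loxodromic or has order at most $E$.
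\end{lemma}

\begin{proof}
First, we can compute a geodesic in $\Cay(G,\A)$ from $1$ to a given word $w$. Apply (R4) to the polygon whose sides are the edges of such a geodesic and the edges of the $X$-path $w$. With (R1), this shows that each $H_i$-letter of the geodesic has $Y_i$-length $O(|w|)$. The products of $s$ such letters or letters of $X^{\pm1}$, followed by $w^{-1}$, are read by a graph of polynomial size. Find the least $s$ for which this graph is positive, and a path of value $1$ in it. In the same way, by (R1), we can test whether a word represents an element of $H_i$, and if so write it over $Y_i$.

Let $E$ exceed both the bound in (R3) and the number of elements of $X$-length at most $4D$. For $1\le r\le E$, compute a geodesic from $1$ to $g^r$. For each of its vertices $c$ and each $i$, test whether $c^{-1}gc\in H_i$. By (R3), it remains to show that some test succeeds if $g$ has order greater than $E$ and $h=c_0^{-1}gc_0\in H_i$ for some $c_0$.

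Choose $c_0$ shortest in $c_0H_i$ with respect to $\A$, and choose $r\le E$ with $|h^r|_X>4D$. Let $p$ be a geodesic from $1$ to $c_0$. Consider the quadrilateral formed by $p$, the edge labeled $h^r$ from $c_0$ to $g^rc_0$, the path $g^rp$, and the computed geodesic. The paths $p$ and $g^rp$ meet $c_0H_i=g^rc_0H_i$ only at their last vertices. By (R4) the computed geodesic has a vertex $c\in c_0H_i$, and then $c^{-1}gc\in H_i$.
\end{proof}

\subsection{Reduction to the peripheral subgroups}

The group $G*F_2$ is hyperbolic relative to the same subgroups as $G$, and contains $G$. So in the next two proofs we may assume that the action in (R2) is non-elementary. Theorem~\ref{th:linear} then applies.

\begin{theorem}\label{th:agkp}
$\AGKP(G)$ reduces to $\AGKP(H_\bullet)$.
\end{theorem}

\begin{proof}
By Theorem~\ref{th:agwp} we can run the algorithm of Lemma~\ref{le:parabolic} on the label $g$ of each power edge of a given graph of size $n$. If it finds $g=chc^{-1}$, replace the edge by a path labeled $c,h^*,c^{-1}$. Otherwise replace it by parallel paths labeled $g^x$ with $0\le x\le C'n$, for a large constant $C'$.

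This preserves positivity. Indeed, if a path of the original graph has value $1$, choose a minimal tuple of exponents for it. The exponents of loxodromic labels are $O(n)$ by Theorem~\ref{th:linear}, and those of labels of order at most $E$ are less than $E$. After subdividing the edges we have a relative graph of polynomial size. Apply Propositions~\ref{pr:completion} and~\ref{pr:folding}.
\end{proof}

\begin{theorem}\label{th:abelian}
If all $H_i$ are virtually abelian, then every solvable instance of $\KP(G)$ has a polynomially bounded solution. The problems $\SSP(G)$, $\BSMP(G)$ and $\KP(G)$ are in $\LogCFL$.
\end{theorem}

\begin{proof}
Take a minimal solution. Rewrite $g_j=c_jh_jc_j^{-1}$ whenever Lemma~\ref{le:parabolic} does so. These words have polynomial length, and the other exponents are linearly bounded. Regarding each $h_j^{x_j}$ as one letter, we get a word of polynomial length over $\A$ that is trivial in $G$. By Corollary~\ref{co:depth}, inserting polynomially many relators makes it trivial in $\Phi$.

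The new word can be erased by repeatedly deleting a subword that lies in one free factor and is trivial there. Each deleted subword is an equation over that factor, with coefficients of polynomial total length. Each $h_j^{x_j}$ occurs in exactly one of these equations. Any other solutions of these equations again give a word trivial in $\Phi$, and so a solution of the instance.

Consider one such equation over $H_i$. Let $\Z^d$ be a normal subgroup of finite index in $H_i$, and fix the residues of the unknowns modulo this index. The equation becomes a solvable system of $d$ linear equations over $\N$ with polynomially bounded coefficients. As $d$ is fixed, it has a polynomially bounded solution \cite{Pap}.

This proves the first claim. It gives a logspace many-one reduction of $\KP(G)$ to $\AGWP(G)$, and Theorem~\ref{th:agwp} finishes the proof.
\end{proof}

If $G$ contains $F_2$, then $\SSP(G)$ and $\KP(G)$ are $\LogCFL$-hard \cite{LZ}, so the theorem is sharp for these problems. It cannot be extended to nilpotent $H_i$, where $\KP$ may be undecidable \cite{KLZ}.

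\begin{corollary}
$\SSP$, $\BSMP$ and $\KP$ are in $\LogCFL$ for limit groups, for finitely generated groups acting freely on $\Z^n$-trees, and for fundamental groups of complete real hyperbolic manifolds of finite volume.
\end{corollary}

\begin{proof}
These groups are hyperbolic relative to virtually abelian subgroups \cite{Dah,Gui,Far}.
\end{proof}

\section{The converse reduction}

We now complete the proof of the main theorem.

\begin{theorem}\label{th:main}
Let $G$ be a finitely generated group that is hyperbolic relative to proper subgroups $H_1,\ldots,H_m$. Then:
\begin{itemize}
\item[(a)] $\SSP(G)$, $\BSMP(G)$, $\AGWP(G)$ and $\AGWP(H_\bullet)$ are equivalent.
\item[(b)] $\KP(G)$, $\AGKP(G)$ and $\AGKP(H_\bullet)$ are equivalent.
\item[(c)] For $\Pi\in\{\SSP,\BSMP,\KP\}$, the problem $\Pi(G)$ is in $\PT$ if and only if $\Pi(H_i*\Z)$ is in $\PT$ for every $i$.
\end{itemize}
\end{theorem}

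The idea is to encode the vertices of a graph by free generators, as in \cite{FNU,LZ}. Some extra work is needed because $G$ may have a finite normal subgroup.

\begin{lemma}\label{le:free}
Let $H$ be an infinite proper peripheral subgroup of $G$. There are a finite subgroup $K\le H$, normal in $G$, and a free subgroup $F\le G$ of rank two that centralizes $K$, such that $\langle H,F\rangle/K=(H/K)*F$.
\end{lemma}

\begin{proof}
By (R1), $H$ has infinite index, so $G$ is not virtually cyclic. Hence $G$ has a maximal finite normal subgroup $K$ \cite{AMO}. Each $k\in K$ centralizes a subgroup of finite index in $H$, so $k\in H$ by (R1).

The group $G/K$ has no non-trivial finite normal subgroups, and it is hyperbolic relative to the images of the $H_i$ \cite{AMO}. By a theorem of Abbott and Dahmani \cite{AD}, such a group has an element $\gamma$ of infinite order with $\langle H/K,\gamma\rangle=(H/K)*\langle\gamma\rangle$. This free product contains $(H/K)*F_2$. Lift a basis of $F_2$ to $G$ and pass to powers that centralize $K$.
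\end{proof}

\begin{proposition}\label{pr:markers}
Let $H\le G$ be any finitely generated groups with $K$ and $F$ as in the conclusion of Lemma~\ref{le:free}. Then $\AGWP(H)$ has many-one reductions to $\SSP(G)$ and $\BSMP(G)$ that increase the size at most quadratically. Moreover, $\AGKP(H)$ reduces to $\KP(G)$.
\end{proposition}

\begin{proof}
Let $\Gamma$ be a graph over $H$. We may assume that $\alpha\ne\omega$ and that every vertex lies on a path from $\alpha$ to $\omega$. Number the vertices so that all edges go upwards. Put $z_v=a^vba^{-v}$, where $a,b$ is a basis of $F$. These elements are freely independent.

Suppose first that there are no power edges. To an edge $e$ from $v$ to $v'$ with label $u$ assign $g_e=z_vuz_{v'}^{-1}$. List the $g_e$ in the order of their initial vertices, and take the target $g=z_\alpha z_\omega^{-1}$. A path of value $1$ gives a solution of $\SSP$. It also gives a solution of $\BSMP$, with the number of vertices as the bound.

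Conversely, let $g_{e_1}\cdots g_{e_r}=g$, and apply the retraction $\langle H,F\rangle\to F$. Splitting $e_1,\ldots,e_r$ into maximal directed paths, we get
\[
z_{p_1}z_{q_1}^{-1}\cdots z_{p_s}z_{q_s}^{-1}=z_\alpha z_\omega^{-1},\qquad p_j<q_j,\quad q_j\ne p_{j+1}.
\]
The left side is reduced, so $s=1$ and $e_1\cdots e_r$ is a path from $\alpha$ to $\omega$. The equation in $G$ now says that its value is $1$.

With power edges we first modify $\Gamma$ in two steps.

\emph{Step 1: all labels centralize $K$.} The centralizer $C$ of $K$ in $H$ is normal, of finite index $t$. Replace each power edge $u^*$ by $(u^t)^*$ followed by parallel edges $u^j$ with $0\le j<t$. Pair the vertices with representatives $r$ of the cosets of $C$. An edge labeled $u$ now goes from $(v,r)$ to $(v',r')$, where $Cru=Cr'$, and gets the label $rur'^{-1}$. A power edge $(u^t)^*$ preserves $r$ and gets the label $(ru^tr^{-1})^*$. Start at $(\alpha,1)$ and end at $(\omega,1)$. Positivity is preserved.

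\emph{Step 2: the powers that lie in $K$ are harmless.} For a power edge $u^*$, compute $K_u=\langle u\rangle\cap K$ with $|K|$ queries to $\KP(G)$. It is central in $C$. For each subgroup $K_0\le C\cap K$ form a graph as follows. Delete the power edges with $K_u\not\le K_0$. Record in the vertices the subgroup generated by the $K_u$ of the power edges passed so far, and require it to be $K_0$ at the end. The graph $\Gamma$ is positive if and only if one of these boundedly many graphs is. So we may assume:
\begin{itemize}
\item[$(*)$] every $K_u$ lies in a central subgroup $K_0$ of $C$, and the set of values of each path from $\alpha$ to $\omega$ is closed under multiplication by $K_0$.
\end{itemize}

Now replace each power edge $u^*$ by two $\varepsilon$-edges through a new vertex $v$. Form the list of the $g_e$ as before, and put $z_vuz_v^{-1}$ just before the $g_e$ of the edge leaving $v$. This is an instance of $\KP(G)$, and a path of value $1$ gives a solution.

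Conversely, in any solution the factors $g_e$ form a path from $\alpha$ to $\omega$, by the argument above. Multiply the equation by $z_\alpha^{-1}$ on the left and by $z_\omega$ on the right. We find that $1$ is the product of the labels and powers along the path, interspersed with one factor $fu^xf^{-1}$ for each new vertex $v$ off the path. Here $f=z_p^{-1}z_v\ne1$, where $p$ is the vertex that the path has reached at that point. Different $v$ give different $f$.

In $(H/K)*F$ the subgroups $f(H/K)f^{-1}$ with $f\in F$ generate their free product. Projecting to one of these factors shows that $u^x\in K$ for each such $v$. So every extra factor equals an element $u^x\in K_0$. By $(*)$, $1$ is a value of the path.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th:main}]
Theorems~\ref{th:agwp} and~\ref{th:agkp} reduce the problems for $G$ to those for the $H_i$. For finite $H_i$ both graph problems are in $\PT$. For infinite $H_i$, Lemma~\ref{le:free} and Proposition~\ref{pr:markers} give the opposite reductions. This proves (a) and (b). For (c), apply them to $G$ and to each $H_i*\Z$, which is hyperbolic relative to $H_i$.
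\end{proof}

\section{$\SSP$ in graph groups}\label{se:raag}

The graph group $A(\Lambda)$ of a finite simple graph $\Lambda$ is generated by the vertices, with adjacent vertices commuting. Let $C_m$ be the cycle of length $m$. The graph $\Lambda$ is \emph{chordal} if it has no induced $C_m$ with $m\ge4$.

The \emph{syllable length} in $A(\Lambda)$ is the word length with respect to all powers of the generators. The corresponding Cayley graph is hyperbolic if and only if $\Lambda$ has no induced $C_4$ \cite{CF}, \cite[Section 8.3]{Gen}. In that case one says that $A(\Lambda)$ is weakly hyperbolic relative to its vertex subgroups.

\begin{theorem}\label{th:raag}
Let $\Pi\in\{\SSP,\BSMP,\AGWP\}$.
\begin{itemize}
\item[(a)] If $\Lambda$ is chordal, then $\Pi(A(\Lambda))\in\LogCFL$.
\item[(b)] If $\Lambda$ is not chordal but has no induced $C_4$, then $\Pi(A(\Lambda))$ is solvable in time $n^{O(\log n)}$. It is not solvable in time $n^{o(\log n)}$ unless ETH fails.
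\item[(c)] If $\Lambda$ has an induced $C_4$, then $\Pi(A(\Lambda))$ is $\NP$-complete.
\end{itemize}
\end{theorem}

Part (c) is known \cite{MNU,LZ} and is included for comparison.

\subsection{The upper bounds}

Fix $n$. In case (a), let $B$ be the set of elements of word length at most $n$ that lie in a subgroup generated by a clique. In case (b), let $\delta$ be the hyperbolicity constant for the syllable metric. Put $\lambda=\delta\log_2n+2$ and $D=\lfloor2\lambda\rfloor+1$. Let $B$ be the set of elements of word length at most $n$ and syllable length at most $D$. Triangulations with logarithmic diagonals, which underlie this second case, were studied by Gilman \cite{Gil}.

\begin{lemma}\label{le:split}
If a word of length $\ell$ with $2\le\ell\le n$ represents an element of $B$, then it splits into two non-empty words that represent elements of $B$.
\end{lemma}

\begin{proof}
Let $y_0=1,y_1,\ldots,y_\ell$ be the values of the prefixes.

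(a) The maximal cliques of a chordal graph can be arranged in a tree $T$ so that those containing any given vertex form a subtree \cite{Gav}. Thus $A(\Lambda)$ is the fundamental group of a tree of groups over $T$, with the maximal clique subgroups as vertex groups. View $T$ as a fundamental domain in the Bass--Serre tree. Then $yT$ meets $y'T$ if and only if $y^{-1}y'$ lies in a clique subgroup. So $y_0T$, $y_\ell T$ and $y_1T\cup\cdots\cup y_{\ell-1}T$ are subtrees that meet pairwise. They therefore have a common point, which lies in some $y_jT$ with $0<j<\ell$. Split at $j$.

(b) Use the syllable metric. If $d(y_0,y_\ell)<D$, split off the first letter. Otherwise $d(y_0,y_\ell)=D$. The midpoint of a geodesic from $y_0$ to $y_\ell$ is within $\lambda$ of some $y_j$ \cite[III.H.1.6]{BH}. Then $y_j$ is within $D/2+\lambda<D$ of both ends. In particular $0<j<\ell$, and we split at $j$.
\end{proof}

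\begin{proof}[Proof of the upper bounds in Theorem \ref{th:raag}]
It suffices to treat $\AGWP$. Subdivide the edges so that each carries one letter, counting $\varepsilon$ as a letter, and let $n$ be their number. Consider triples $(p,q,b)$, where $p,q$ are vertices and $b\in B$. Each edge gives such a triple. From $(p,q,b)$ and $(q,r,b')$ derive $(p,r,bb')$ if $bb'\in B$. By Lemma~\ref{le:split}, for $\alpha\ne\omega$ the graph is positive if and only if $(\alpha,\omega,1)$ can be derived.

A derivation tree has at most $2n$ nodes. In case (a) a triple takes $O(\log n)$ bits, and a step can be checked in logspace, since only boundedly many syllables are involved. So the problem is in $\LogCFL$.

In case (b), a reduced syllable form of an element minimizes both lengths. Each element of $B$ is thus a product of $O(\log n)$ powers $s^x$ of generators with $|x|\le n$. Hence $|B|=n^{O(\log n)}$, and all derivable triples can be listed in time $n^{O(\log n)}$.
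\end{proof}

\subsection{Words from a hyperbolic tiling}

The lower bound uses a right-angled tiling of the hyperbolic plane. Kisfaludi-Bak \cite{KB} used such a tiling to get an $n^{\Omega(\log n)}$ bound for a geometric independent set problem. In our construction the lines of the tiling carry numbers between distant places of a word.

Let $m\ge6$ and $A=A(C_m)$. Tile the hyperbolic plane by regular right-angled $m$-gons. The reflection group $W$ of the tiling is the quotient of $A$ by the squares of the generators. The lines made of tile edges are called \emph{walls}. Each wall has a \emph{type}, which is a generator of $A$, and crossing walls have commuting types.

Let $D_1$ be a tile, and let $D_{d+1}$ be the union of the tiles that meet $D_d$. The following description holds by induction on $d$.

The set $D_d$ is a convex right-angled polygon. Every wall $U$ that meets $D_d$ contains a side of exactly one of $D_1,\ldots,D_d$. It has two \emph{rays} outside $D_d$, denoted $U^-$ and $U^+$ according as they extend this side backwards or forwards for the counterclockwise orientation. The rays are outer normals to $D_d$, so they do not cross. They cut the exterior of $D_d$ into \emph{sectors of level $d$}, one at each corner and one over each tile edge of $\partial D_d$.

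A sector $\sigma$ of level $d$, between rays $\rho$ and $\rho'$, contains exactly one tile that meets $D_d$. The outer edges of this tile lie on consecutive sides $U_0,\ldots,U_r$ of $D_{d+1}$, where $r=m-3$ or $r=m-4$. In particular $r\ge2$. The sides $U_0$ and $U_r$ continue into the neighboring sectors. The rays of $D_{d+1}$ in $\sigma$ are, in order,
\[
\rho,\ U_1^-,\ U_0^+,\ U_2^-,\ U_1^+,\ \ldots,\ U_r^-,\ U_{r-1}^+,\ \rho' .
\]
They bound the sectors $E_0,Q_1,E_1,\ldots,Q_r,E_r$ of level $d+1$, in this order.

Let $\rho_1,\ldots,\rho_N$ be the rays of $D_k$ in cyclic order, and let $s_j$ be the type of $\rho_j$. Since a sector splits into fewer than $2m$ sectors, $N\le(2m)^k$.

\begin{lemma}\label{le:walls}
Let $e(\rho_1),\ldots,e(\rho_N)$ be odd integers. Then $s_1^{e(\rho_1)}\cdots s_N^{e(\rho_N)}=1$ in $A$ if and only if $e(U^-)+e(U^+)=0$ for every wall $U$ that meets $D_k$.
\end{lemma}

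\begin{proof}
Suppose that the sums vanish, and read the word cyclically. If $U$ contains a side of $D_k$, then all the rays between $U^-$ and $U^+$ lie on walls that cross $U$. So the two syllables of $U$ commute with everything between them and cancel. Doing this for all sides leaves the corresponding word for $D_{k-1}$, or the empty word if $k=1$. Induction shows that the word is trivial.

Conversely, let $V$ be the free abelian group on the set of walls. As the base tile for $W$, take the tile of $D_{k+1}$ in the sector just before $\rho_1$, and let $U_s$ be its wall of type $s$. The assignment $s\mapsto(U_s,s)$ defines a homomorphism $A\to V\rtimes W$. Indeed, the reflection $s$ preserves $U_t$ whenever $s$ and $t$ commute. Under this homomorphism $s^e\mapsto(eU_s,s^e)$.

Since the exponents are odd, the successive prefixes of our word carry the base tile around $D_k$, across $\rho_1,\rho_2,\ldots$ in turn. So the $V$-component of the word is $\sum_U\bigl(e(U^-)+e(U^+)\bigr)U$. This must vanish if the word is trivial.
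\end{proof}

Let $\mathcal N_d$ be the graph whose vertices are the rays of $D_d$, with edges of two kinds. Each sector of level $d$ is an \emph{arc} joining the two rays that bound it. Each wall $U$ that meets $D_d$ is a \emph{chord} joining $U^-$ to $U^+$. We identify a ray of $D_d$ with the ray of $D_{d+1}$ that it contains.

\begin{lemma}\label{le:routing}
One can assign indices from $\{1,\ldots,k\}$ to the edges of $\mathcal N_k$, one to each arc and at most two to each chord, so that the following holds. The edges with index $i$ form a connected subgraph $B_i$, and any two of $B_1,\ldots,B_k$ share a chord.
\end{lemma}

\begin{proof}
We use induction, and also keep an arc of every index. Give all edges of $\mathcal N_1$ the index $1$. In passing from $\mathcal N_d$ to $\mathcal N_{d+1}$, the old chords keep their indices. Consider an arc $\sigma$ with index $i$, in the notation above. The edges
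\[
E_0,\ U_1,\ Q_2,\ U_2,\ \ldots,\ Q_{r-1},\ U_{r-1},\ E_r
\]
form a path from $\rho$ to $\rho'$. Give them the index $i$, so that $B_i$ remains connected. Give the index $d+1$ to the other arcs in $\sigma$, and also to all of $U_0,\ldots,U_r$.

The arc $Q_1$ joins the chord $U_0$ to $U_1$, and for $0<j<r$ the arc $E_j$ joins $U_{j-1}$ to $U_{j+1}$. The arc $Q_r$ is attached to $U_r$. Neighboring sectors share a chord, so $B_{d+1}$ is connected. Finally, the chord $U_1$ lies in both $B_i$ and $B_{d+1}$, and every $i\le d$ is the index of some $\sigma$.
\end{proof}

\subsection{The lower bound}

\begin{proposition}\label{pr:coloring}
Let $\Theta$ be a graph whose vertices are divided into blocks $V_1,\ldots,V_k$ of size at most $b$. One can construct a graph $\Gamma$ over $A$, without power edges, that is positive if and only if $\Theta$ is $3$-colorable. Its size is $(2m)^k2^{O(b)}$, and the construction takes time polynomial in this bound.
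\end{proposition}

\begin{proof}
Build $\mathcal N_k$, its types and its indices by the recursions above. The edges at a ray $\rho$ carry at most four indices. A \emph{state} of $\rho$ is a proper $3$-coloring of the subgraph of $\Theta$ induced on the corresponding blocks.

For each chord $U$, number all $3$-colorings of its at most two blocks by distinct odd numbers between $1$ and $2\cdot9^b$. A state of $U^-$ or $U^+$ restricts to one of these colorings. Let $e(U^-)$ be its number in the first case, and let $e(U^+)$ be minus its number in the second.

The paths of $\Gamma$ choose states for $\rho_1,\ldots,\rho_N$ in turn and read $s_j^{e(\rho_j)}$ at step $j$. The states at the two ends of each arc are required to agree on the block of this arc. To enforce this, a vertex of $\Gamma$ remembers $j$, the state of $\rho_j$ and the state of $\rho_1$. This gives the stated size.

By Lemma~\ref{le:walls}, a path has value $1$ if and only if the states also agree along each chord on the blocks of this chord. In that case all vertices of the connected graph $B_i$ color $V_i$ in the same way. Any two blocks occur together in some state, so the resulting coloring of $\Theta$ is proper. Conversely, the restrictions of a proper coloring give a path of value $1$.
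\end{proof}

\begin{proof}[Proof of the lower bound in Theorem \ref{th:raag}(b)]
The group $A(\Lambda)$ contains $A(C_m)$ for some $m\ge5$. A graph group contains, with index two, the graph group of two copies of its graph glued along the star of a vertex \cite{BKS}. For $C_5$ this double has an induced $C_6$, so we may assume that $m\ge6$. For $m\ge6$ the double has a vertex that is neither in the first copy nor adjacent to it. Hence $A=A(C_m)$ contains $A*\Z$, and so it contains $A*F_2$. By Proposition~\ref{pr:markers} with $K=1$, the problem $\AGWP(A)$ reduces to each $\Pi(A(\Lambda))$ with at most quadratic growth in size.

For a graph $\Theta$ with $\nu$ vertices take $k=b=\lceil\sqrt\nu\,\rceil$ in Proposition~\ref{pr:coloring}. The resulting instance has size $n=2^{O(\sqrt\nu)}$. An algorithm running in time $n^{o(\log n)}$ would decide $3$-colorability in time $2^{o(\nu)}$, contrary to ETH.
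\end{proof}

\begin{corollary}\label{co:degree}
Unless ETH fails, there is no constant $c$ such that $\SSP(G)$ is solvable in time $O(n^c)$ for every hyperbolic group $G$.
\end{corollary}

\begin{proof}
Fix $b$, and let $G_b$ be the quotient of $A(C_6)$ by the $(2\cdot9^b)$-th powers of the generators. This graph product of finite groups is hyperbolic \cite{Mei}, and so is $G_b*F_2$. Lemma~\ref{le:walls} holds for $G_b$ with the sums taken modulo $2\cdot9^b$, by the same proof with $V$ reduced modulo this number. Hence Proposition~\ref{pr:coloring} holds over $G_b$.

Take $k=\lceil\nu/b\rceil$ and apply Proposition~\ref{pr:markers}. We get an instance of $\SSP(G_b*F_2)$ of size $O(144^{\nu/b})$, with a constant depending on $b$. It is constructed in time bounded by a polynomial in this quantity whose degree does not depend on $b$. If $c$ existed, then taking $b$ large would decide $3$-colorability in time $O(2^{\eta\nu})$ for any given $\eta>0$.
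\end{proof}

\end{document}
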